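\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tn}{\tilde\nu^{\varepsilon}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hn}[1]{|\!|\!|#1|\!|\!|}

\title{Large Deviations for Hypoelliptic Fractional Diffusion Bridges:
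a Sharp Threshold and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inahama constructed bridges for differential equations driven by fractional
Brownian motion with Hurst parameter $H\in(1/4,1)$ and proved a small-noise
large deviation principle for them under ellipticity. We replace ellipticity
by a bracket condition at the starting point alone. If the noise vector fields
are bracket generating of step $r$ there, the principle holds whenever the
drift vanishes in the limit or $(r-2)H<1$. This inequality is optimal. Under
the parabolic H\"ormander condition, with non-vanishing limit drift, the
principle holds for generic terminal points. We also show that changing the
rate function cannot give an unconditional theorem. For every $H\neq1/2$ there
is an equation with a fixed drift, bracket generating everywhere, whose bridges
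satisfy no large deviation principle and whose density has no Varadhan limit.
\end{abstract}

\section{Introduction}

Let $w=(w_t)_{t\in[0,T]}$ be a $d$-dimensional fractional Brownian motion (FBM)
with Hurst parameter $H\in(1/4,1)$, and let $V_0,\dots,V_d$ be
$C_{\rm b}^\infty$-vector fields on $\R^e$. For $\ve\in(0,1]$ we study the rough
(or, if $H>1/2$, Young) differential equation
\begin{equation}\label{rde}
dy^\ve_t=\ve\sum_{j=1}^dV_j(y^\ve_t)\,dw^j_t+\beta_\ve V_0(y^\ve_t)\,dt,
\qquad y^\ve_0=a,
\end{equation}
where $\beta\colon[0,1]\to\R$ is continuous. The choice $\beta_\ve=\ve^{1/H}$
describes short times. The choice $\beta\equiv1$ describes a small random
perturbation of a dynamical system.

Using quasi-sure analysis, Inahama \cite{In} defined the law $\QQ^\ve_{a,b}$ of
$y^\ve$ conditioned on $y^\ve_T=b$. He proved a large deviation principle (LDP)
for these fractional diffusion bridges when $V_1,\dots,V_d$ are elliptic on a
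connected open set containing $a$ and $b$ and $\beta$ has a H\"older continuous
derivative. The bridges themselves exist under H\"ormander's condition, as soon
as the density at $b$ is positive. It is therefore natural to ask whether the
LDP holds in that generality. Our answer has three parts.
\begin{enumerate}
\item[{\bf (a)}] Suppose that $b$ can be reached by the skeleton equation and
that the brackets of $V_1,\dots,V_d$ of length at most $r$ span $\R^e$ at $a$.
Then the LDP of \cite{In} holds if $\beta_0=0$ or $(r-2)H<1$. If $\beta_0\ne0$,
it also holds for generic $b$ under the parabolic H\"ormander condition at $a$.
\item[{\bf (b)}] For every pair $(r,H)$ with $(r-2)H\ge1$, it fails for an
equation of step $r$ in the plane.
\item[{\bf (c)}] For every $H\ne1/2$ there is an equation with $\beta\equiv1$,
whose noise vector fields are bracket generating everywhere, for which no LDP
holds with any rate function.
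\end{enumerate}

Part (c) is the hardest. In (b), the rate function of \cite{In} is wrong because
it counts singular controls that the bridge cannot follow, and one might hope to
repair it by counting only regular controls. We show that, for $H\neq1/2$, the
noise can also do \emph{better} than the controls. It reaches certain targets
of size polynomial in $\ve$ at an exponential cost strictly below the energy of
every Cameron--Martin path that reaches them. The gain comes from the
positivity of an explicit integral, \eqref{key} below, which vanishes only at
$H=1/2$.

Section \ref{sec.pre} collects known facts. Section \ref{sec.main} states the
three theorems and compares them with earlier work. Section \ref{sec.bounds}
proves general upper and lower bounds, and Section \ref{sec.reg} shows that
they match in the situations of (a). Section \ref{sec.sharp} proves (b).
Sections \ref{sec.gap} and \ref{sec.none} prove (c).

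\medskip\noindent{\bf Notation}\\
Every LDP has speed $\ve^{-2}$ and refers to $\ve\searrow0$. Constants $c,C>0$
may change from line to line. The Cameron--Martin space of FBM is $\cH$, and
$\|\cdot\|$ without a subscript is its norm. We write $\|\cdot\|_p$ for
$L^p$-norms in time, $\hat f$ for the unitary Fourier transform, and $m(D)$ for
the Fourier multiplier with symbol $m$. We fix $\alpha$ with
$(\lfloor1/H\rfloor+1)^{-1}<\alpha<H$. The space of geometric $\alpha$-H\"older
rough paths over $\R^d$ is $\Omega$, with homogeneous norm $\hn{\cdot}$. For
$H>1/2$ this is the little H\"older space. The Sobolev spaces of Malliavin
calculus are ${\bf D}_{p,k}$ and ${\bf D}_\infty$.

\section{Preliminaries from Gaussian analysis, rough path theory and Malliavin
calculus}\label{sec.pre}

\subsection{Review of fractional Brownian motion}

There is $c_H>0$ such that, on any time interval $[0,\tau]$,
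\begin{equation}\label{fourier}
{\rm Var}\int f\,dw^1=c_H\int|\xi|^{1-2H}|\hat f|^2d\xi,\qquad
\|h\|^2=\min_g\,c_H^{-1}\int|\xi|^{2H-1}|\hat g|^2d\xi .
\end{equation}
Here $f$ is extended by zero and $g$ runs over the extensions of $h'$ to $\R$;
see \cite{Pi}. For $H<1/2$ the variance is a constant multiple of
$\iint_{\R^2}|f_t-f_s|^2|t-s|^{2H-2}dsdt$. For $H\ge1/2$ it is at most
$C\|f\|_{1/H}^2$.

Restriction to a shorter interval does not increase the norm, and
$h\mapsto\tau^Hh(\cdot/\tau)$ is an isometry between the spaces over $[0,1]$ and
$[0,\tau]$. If $\phi_0=0$ and $\phi'$ is supported in $[0,1]$, with total
variation ${\rm TV}(\phi')$ on $\R$, then \eqref{fourier} gives
\begin{equation}\label{tv}
\|\tau^H\phi(\cdot/\tau)\|\le C\,{\rm TV}(\phi'),\qquad\tau>0.
\end{equation}
Smooth paths are dense in $\cH$. Multiplication by a smooth function with
compact support in the open time interval is bounded from $\cH$ to
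$W^{H+1/2,2}(\R)$. We have $|h_t-h_s|\le\|h\|\,|t-s|^H$, and $\cH$ embeds
continuously in the paths of finite $q$-variation for some $q<2$ \cite{FV}.

We use the small ball estimate \cite{MR}
\begin{equation}\label{ball}
\exp(-C\tau x^{-1/H})\le\PP\Big(\sup_{[0,\tau]}|w|\le x\Big)
\le\exp(-c\tau x^{-1/H}),\qquad0<x\le\tau^H.
\end{equation}
We also use Anderson's inequality, Borell's isoperimetric inequality and
Gaussian concentration; see \cite{Bo}.

\subsection{Review of rough paths and bridge measures}

Let $W$ be the canonical lift of $w$, the limit of the lifts of its dyadic
polygonal approximations. We identify $h\in\cH$ with its lift, which depends
continuously on $h$. The laws of $\ve W$ satisfy Schilder's LDP on $\Omega$,
with good rate function $\frac12\|h\|^2$ on $\cH$ and $\infty$ elsewhere.
Translation by a smooth path $k$ is denoted by $\cT_k$.

Let $\Phi(X,s)$ be the solution of $dy=\sum_jV_j(y)dX^j+sV_0(y)dt$, $y_0=a$, and
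put $F(X,s)=\Phi(X,s)_T$. Thus $y^\ve=\Phi(\ve W,\beta_\ve)$. On bounded sets,
the solution is Lipschitz in $X$, in $s$, in a translation $k$ from a
finite-dimensional space of smooth paths, and in the vector fields for the
$C^4_{\rm b}$-norm. For these facts see \cite[Chapters 9--12 and 15]{FV}. The
solution is a smooth function of a driver of finite $q$-variation, $q<2$
\cite{LL}.

The family $y^\ve_T$ is bounded in ${\bf D}_\infty$. The Jacobian ${\bf J}_t$ of
\eqref{rde} and its inverse have sup-norms with moments of all orders bounded in
$\ve$ \cite{CLL,In14,InY}. These bounds involve the vector fields only through
their $C^k_{\rm b}$-norms.

We take the following from \cite[Sections 2--4 and 7]{In}. The lift $W$ is
$\infty$-quasi-continuous. Suppose that $y^\ve_T$ is non-degenerate in the sense
of Malliavin, with density $p^\ve(T,a,\cdot)$. Then $\delta_b(y^\ve_T)$ is a
finite measure on Wiener space. Its image $\tn$ under $\ve W$ has mass
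$p^\ve(T,a,b)$ and is concentrated on $\{F(\cdot,\beta_\ve)=b\}$. If $\varphi$ is
continuous on $\Omega$ and $\varphi(\ve W)\in{\bf D}_\infty$, then
\begin{equation}\label{sugita}
\int\varphi\,d\tn=\EE[\varphi(\ve W)\delta_b(y_T^\ve)]
=\lim_{\rho\searrow0}
\frac{\EE[\varphi(\ve W);\,y^\ve_T\in B(b,\rho)]}{|B(b,\rho)|}.
\end{equation}
When $p^\ve(T,a,b)>0$ we put $\nu^\ve=\tn/p^\ve(T,a,b)$. The bridge measure
$\QQ^\ve_{a,b}$ is the image of $\nu^\ve$ under $\Phi(\cdot,\beta_\ve)$. It lives
on the space $\tilde{\mathcal C}^\alpha_{a,b}$ of little $\alpha$-H\"older paths
from $a$ to $b$.

\section{Large deviations for hypoelliptic fractional diffusion bridges}
\label{sec.main}

We consider two conditions at the starting point.
\begin{itemize}
\item[$({\rm S}_r)$] The brackets of $V_1,\dots,V_d$ of length at most $r$ span
$\R^e$ at $a$.
\item[$({\rm P})$] The fields $[V_{i_1},[\dots,[V_{i_l},V_j]]]$, with $l\ge0$,
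$0\le i_1,\dots,i_l\le d$ and $1\le j\le d$, span $\R^e$ at $a$.
\end{itemize}
Condition $({\rm S}_1)$ is ellipticity at $a$, and (P) is the parabolic
H\"ormander condition. For $h\in\cH$ write $F(h)=F(h,\beta_0)$, and call $h$
\emph{regular} if $DF(h)\colon\cH\to\R^e$ is onto. Set
\[
\cK_b=\{h\in\cH\mid F(h)=b\},\qquad
\mathcal E_b=\min\{\tfrac12\|h\|^2\mid h\in\cK_b\}.
\]
Let $\tilde I$ be $\frac12\|h\|^2$ on $\cK_b$ and $\infty$ on the rest of $\Omega$.

\begin{theorem}\label{thm.ldp}
Let $H\in(1/4,1)$, let $\beta$ be continuous, and let $\cK_b\neq\emptyset$.
Assume one of the following:
\begin{itemize}
\item[{\rm(A)}] $\beta_0=0$, and $({\rm S}_r)$ holds for some $r$;
\item[{\rm(B)}] $({\rm S}_r)$ holds with $(r-2)H<1$;
\item[{\rm(C)}] $\beta_0\neq0$, {\rm(P)} holds, and $b$ lies outside the meagre
set $\mathcal N\subset\R^e$ of Proposition \ref{prop.generic}.
\end{itemize}
Then $y^\ve_T$ is non-degenerate and $p^\ve(T,a,b)>0$ for all small $\ve$.
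Moreover:\\
{\rm(1)} $\lim_{\ve\searrow0}\ve^2\log p^\ve(T,a,b)=-\mathcal E_b$.\\
{\rm(2)} $\{\nu^\ve\}$ is exponentially tight and satisfies an LDP on $\Omega$
with good rate function $\tilde I-\mathcal E_b$.\\
{\rm(3)} $\{\QQ^\ve_{a,b}\}$ satisfies an LDP on $\tilde{\mathcal C}^\alpha_{a,b}$
with good rate function
\[
J(y)=\inf\{\tfrac12\|h\|^2\mid h\in\cH,\ \Phi(h,\beta_0)=y\}-\mathcal E_b .
\]
\end{theorem}

\begin{proof}
Section \ref{sec.bounds} gives non-degeneracy, exponential tightness of
$\{\tn\}$, the upper bound with rate $\tilde I$, and the lower bound at regular
elements of $\cK_b$. By Propositions \ref{prop.dense} and \ref{prop.generic},
these elements are dense in $\cK_b$ for the norm of $\cH$. Hence $\{\tn\}$
satisfies both large deviation bounds with rate $\tilde I$. Applied to $\Omega$
they give (1), and normalization gives (2). The contraction principle for the
pair $(X,\beta_\ve)$ and the continuous map $\Phi$ gives (3).
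\end{proof}

The hypotheses of \cite{In} imply $({\rm S}_1)$ and $\cK_b\ne\emptyset$, so the
LDP proved there falls under the case $r=1$. Since $\alpha$ can be taken
arbitrarily close to $H$, the Besov versions follow by embedding. For arbitrary
drift, (B) allows $r\le3$ for all $H$, $r\le4$ for $H<1/2$, and $r\le5$ for
$H<1/3$. None of these ranges can be enlarged.

\begin{theorem}\label{thm.sharp}
Let $H\in(1/4,1)$ and $(r-2)H\ge1$. There are $C^\infty_{\rm b}$-vector fields
on $\R^2$ satisfying $({\rm S}_r)$ at every point, and points $a,b$, with the
following properties. Whenever $\beta_0=1$, we have $\cK_b\neq\emptyset$ and
$p^\ve(T,a,b)>0$ for small $\ve$. For $\beta\equiv1$, assertions {\rm(1)} and
{\rm(3)} of Theorem \ref{thm.ldp} are false. For a suitable continuous $\beta$
with $\beta_0=1$, $\{\QQ^\ve_{a,b}\}$ satisfies no LDP.
\end{theorem}

The last assertion uses oscillations of $\beta$. Our third theorem has a drift
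that does not depend on $\ve$.

\begin{theorem}\label{thm.none}
Let $H\in(1/4,1)$, $H\ne1/2$, and $\beta\equiv1$. There are $d,e,r\in\N$,
$C^\infty_{\rm b}$-vector fields satisfying $({\rm S}_r)$ at every point of
$\R^e$, and points $a,b$ with $p^\ve(T,a,b)>0$ for all small $\ve$, such that
\[
-\infty<\varliminf_{\ve\searrow0}\ve^2\log p^\ve(T,a,b)
<\varlimsup_{\ve\searrow0}\ve^2\log p^\ve(T,a,b).
\]
Furthermore, even in the uniform topology, $\{\QQ^\ve_{a,b}\}$ does not converge
weakly and does not satisfy an LDP with any rate function.
\end{theorem}

The step $r$ of this example is large, and we do not determine the least
possible one. The construction gives no information when $H=1/2$.

\begin{remark}
For $H=1/2$ and drift of order $\ve^2$, LDPs for bridges under the strong
H\"ormander condition at every point are due to Bailleul \cite{Ba} and Inahama
\cite{In16}. Ben Arous and L\'eandre \cite{BL} found that a drift can invalidate
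Varadhan's formula, and that regular controls then matter. On this basis
\cite[Remark 2.6]{In16} expects no general theorem when the limit drift is
non-zero. Theorems \ref{thm.ldp} and \ref{thm.sharp} locate the boundary. The
vector fields in Theorem \ref{thm.sharp} are modelled on the examples of
\cite{BL}.
\end{remark}

\begin{remark}
For driftless, uniformly hypoelliptic equations driven by FBM, Baudoin, Ouyang
and Zhang \cite{BOZ} bounded $\ve^2\log p^\ve$ asymptotically from above by using
all controls, and from below by using regular ones. The difficulty of
identifying the two bounds is discussed in \cite{BFO}. Inahama and Naganuma
\cite{IN} obtained a short-time expansion when the minimizer is unique, regular
and non-degenerate. The lower bound by regular controls holds in our setting
too (Proposition \ref{prop.bounds}). Theorem \ref{thm.none} therefore shows
that, with a drift, the upper limit can be strictly larger than that bound.
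\end{remark}

\section{Upper and lower bounds}\label{sec.bounds}

In this section we assume either $({\rm S}_r)$ for some $r$, or (P) and
$\beta_0\ne0$. We take $\ve$ small, so that $|\beta_\ve|\ge|\beta_0|/2$. Under
$({\rm S}_r)$, the proofs in Subsections \ref{ss.nd} and \ref{ss.up} give
estimates that are \emph{uniform when $V_1,\dots,V_d$ are fixed and $V_0$ ranges
over a bounded subset of $C^\infty_{\rm b}$}. This will be used in Section
\ref{sec.none}.

\subsection{Polynomial non-degeneracy}\label{ss.nd}

Versions of the next lemma appear in \cite{BOZ,IN}. To cover our drifts and all
$H$, we give a proof by the H\"older roughness method of \cite{HP,CHLT}.

\begin{lemma}\label{lem.nd}
The variable $y^\ve_T$ is non-degenerate, and there is $\ell$ such that
$\|\delta_b(y^\ve_T)\|_{{\bf D}_{q,-2e}}=O(\ve^{-\ell})$ for every $q\in(1,\infty)$.
\end{lemma}

\begin{proof}
For a unit vector $v$ and a bracket $U$, put
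$Z^U_t=\la v,{\bf J}_t^{-1}U(y_t^\ve)\ra$ and $N_U=\sup_t|Z^U_t|$. Let $N_*$ be
the norm of $\la v,{\bf J}_T^{-1}Dy_T^\ve\ra$, that is, of the functional
$k\mapsto\ve\sum_i\int Z^{V_i}dk^i$ on $\cH$. Only finitely many brackets will
occur. We write $M\ge1$ for random variables that do not depend on $v$ and whose
moments are all bounded in $\ve$. Then $N_*$, $N_U$ and the $\alpha$-H\"older
norm of $Z^U$ are at most $M$. Write $N\preceq N'$ if
$N\le(M/\ve)^c(N')^{1/c}$ for a constant $c\ge1$.

For a word $I=(i_1,\dots,i_l)$ in $\{1,\dots,d\}$ let
$U_I=[V_{i_1},[\dots,[V_{i_l},U]]]$. The Euler expansion of $Z^U$ reads, for some
$\kappa\in(0,\alpha]$,
\begin{equation}\label{euler}
\Big|Z^U_t-Z^U_s-\beta_\ve Z_s^{[V_0,U]}(t-s)
-\sum_{1\le|I|\le\lfloor1/H\rfloor}\ve^{|I|}Z^{U_I}_sW^I_{s,t}\Big|
\le M(t-s)^{1+\kappa}.
\end{equation}

For an interval $\Delta$ put
$o_\Delta=\inf_{|u|=1}\sup_{s,t\in\Delta}|u\cdot(w_t-w_s)|$. By \eqref{ball}, an
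$x^2$-net of the sphere and the Gaussian tail of $\|w\|_\infty$, we have
$\PP(o_{[0,T]}<x)=O(x^p)$ for every $p$. Fix $\vartheta$ with
$H<\vartheta<\gamma:=(2\alpha)\wedge1$. Scaling and a union bound give
$o_\Delta\ge|\Delta|^\vartheta/M$ for all dyadic subintervals $\Delta$ of
$[0,T]$. For $\tau\le T/2$ and $1\le i\le d$ we now have
\begin{align*}
\ve\tau^\vartheta N_{[V_i,U]}&\le M(N_U+\tau^\gamma),\\
|\beta_\ve|\,\tau N_{[V_0,U]}&\le M\Big(N_U+\sum_IN_{U_I}+\tau^{1+\kappa}\Big),\\
\ve N_{V_i}&\le M(\tau^{-H}N_*+\tau^\alpha).
\end{align*}
The first line follows from the first-order part of \eqref{euler}, and the
second from all of \eqref{euler}. For the third, test with $k$ such that $k'$ is
a bump of width $\tau$ and integral one, and use \eqref{tv}.

Optimizing in $\tau$ gives $N_{V_i}\preceq N_*$ and $N_{[V_i,U]}\preceq N_U$. If
$\beta_0\ne0$, it also gives $N_{[V_0,U]}\preceq N_U$. By the spanning condition
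at $a$, we conclude that $1\preceq N_*$ uniformly in $v$. Hence the inverse
Malliavin matrix is bounded by $(M/\ve)^c$. The claim follows by $2e$
integrations by parts, writing
$\delta_b=\partial_1^2\cdots\partial_e^2\prod_j(z^j-b^j)_+$ as in
\cite[Lemma 6.2]{In}.
\end{proof}

\subsection{Comparison with the Gaussian measure and exponential tightness}
\label{ss.up}

Call a continuous map $\Lambda\colon\Omega\to\R^n$ \emph{admissible} if
$\Lambda(\ve W)$ is bounded in ${\bf D}_\infty$ as $\ve$ varies. Examples are
$X\mapsto X_{0,t}$ and the value at a fixed time of any equation with
$C^\infty_{\rm b}$ coefficients.

\begin{lemma}\label{lem.up}
Let $\Lambda$ be admissible and $p>1$. There are $C,\ell$ such that, for all
closed $B\subset\R^n$ and $\eta\in(0,1]$,
\begin{equation}\label{up1}
\tn(\Lambda\in B)\le C(\ve\eta)^{-\ell}\,
\PP\big(\dist(\Lambda(\ve W),B)\le\eta\big)^{1/p}.
\end{equation}
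Consequently,
\begin{equation}\label{up2}
\varlimsup_{\ve\searrow0}\ve^2\log\tn(\Lambda\in B)
\le-\inf\{\tfrac12\|h\|^2\mid\Lambda(h)\in B\}.
\end{equation}
For each $L$ there is a compact set $\mathsf K_L\subset\Omega$, independent of
the vector fields, with $\varlimsup\ve^2\log\tn(\mathsf K_L^c)\le-L$.
\end{lemma}

\begin{proof}
Take a smooth $\chi\ge{\bf1}_B$, supported in the $\eta$-neighborhood of $B$,
with $|\nabla^j\chi|\le C_j\eta^{-j}$. For $1<p'<p$, H\"older's inequality bounds
$\|\chi(\Lambda(\ve W))\|_{{\bf D}_{p',2e}}$ by
$C\eta^{-2e}\PP(\dist(\Lambda(\ve W),B)\le\eta)^{1/p}$. So \eqref{sugita} and
Lemma \ref{lem.nd} give \eqref{up1}. To get \eqref{up2}, apply Schilder's LDP and
let $\eta\searrow0$ and $p\searrow1$.

Choose $m\in\N$ and $\alpha+\frac1{12m}<\alpha'<\alpha''<H$. The Besov functional
\[
\Lambda(X)=\sum_{i\le\lfloor1/H\rfloor}\iint_{s<t}
\frac{|X^i_{s,t}|^{12m/i}}{(t-s)^{1+12m\alpha'}}\,dsdt
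\]
is continuous in the $\alpha''$-H\"older topology, and $\Lambda(W)$ lies in a
finite Wiener chaos. Thus $\Lambda$ is admissible, with $\alpha''$ in place of
$\alpha$. By the Besov--H\"older embedding \cite[Appendix A]{FV}, its sublevel
sets are relatively compact in $\Omega$. Apply \eqref{up2} to $B=[R,\infty)$ with
$R$ large.
\end{proof}

\subsection{A covering lemma and the large deviation bounds}

The next lemma replaces Watanabe's asymptotic expansion in the lower bound. It
needs neither differentiability of $\beta$ nor uniform non-degeneracy.

\begin{lemma}\label{lem.cover}
Let $K\subset\cH$ be an $e$-dimensional space of smooth paths and $K_\delta$ its
closed ball of radius $\delta$. Let $\varphi\colon\Omega\to[0,1]$ be admissible,
and let $\Gamma_\ve$ be Borel subsets of a fixed bounded subset of $\Omega$.
Suppose that, for every $X\in\Gamma_\ve$, we have $\varphi(\cT_kX)=1$ for all
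$k\in K_\delta$, and $b$ is an interior point of
$\{F(\cT_kX,\beta_\ve)\mid k\in K_\delta\}$. Then there is $c>0$ such that, for
all $L>0$,
\[
\int\varphi\,d\tn\ge c\,\ee^{-(\delta L+\delta^2/2)/\ve^2}
\Big(\PP(\ve W\in\Gamma_\ve)-2^{e/2}\ee^{-L^2/(4\ve^2)}\Big).
\]
\end{lemma}

\begin{proof}
The projection $w_K$ of $w$ onto $K$ is a standard Gaussian vector, so
$\PP(\ve\|w_K\|>L)\le2^{e/2}\ee^{-L^2/(4\ve^2)}$. Let $B=B(b,\rho)$. For each
$k\in K_\delta$, the Cameron--Martin theorem bounds
$\EE[\varphi(\ve W);y^\ve_T\in B]$ from below by
\[
\ee^{-(\delta L+\delta^2/2)/\ve^2}\,
\PP\big(\ve W\in\Gamma_\ve,\ \ve\|w_K\|\le L,\ F(\cT_k\ve W,\beta_\ve)\in B\big).
\]
Average this over $k\in K_\delta$. For $X\in\Gamma_\ve$, the map
$k\mapsto F(\cT_kX,\beta_\ve)$ has a Lipschitz constant independent of $X$ and
$\ve$, and its image contains $B$ once $\rho$ is small enough, depending on $X$
and $\ve$. The preimage of $B$ then has Lebesgue measure at least $c|B|$. Divide
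by $|B|$, and use Fatou's lemma and \eqref{sugita}.
\end{proof}

\begin{proposition}\label{prop.bounds}
For closed $\mathsf C\subset\Omega$ we have
$\varlimsup\ve^2\log\tn(\mathsf C)\le-\inf_{\mathsf C}\tilde I$. If
$O\subset\Omega$ is open and contains a regular $h\in\cK_b$, then
$\varliminf\ve^2\log\tn(O)\ge-\frac12\|h\|^2$.
\end{proposition}

\begin{proof}
Let $(t_i)$ be dense in $[0,T]$ and put
$C_j(X)=\{X'\mid|X'_{0,t_i}-X_{0,t_i}|\le1/j\text{ for }i\le j\}$. By Chen's
relation, these closed neighborhoods decrease to $\{X\}$.

By exponential tightness, it suffices to prove the upper bound locally at each
$X$. If $F(X,\beta_0)\ne b$, some neighborhood of $X$ is $\tn$-null for small
$\ve$. Otherwise apply \eqref{up2} to $C_j(X)$ and let $j\to\infty$, using that
Schilder's rate function is good.

For the lower bound take $L'>\frac12\|h\|^2$ and $j$ with
$C_j(h)\cap\mathsf K_{L'}\subset O$. Let $\varphi$ be a smooth $[0,1]$-valued
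function of $(X_{0,t_i})_{i\le j}$, supported in $C_j(h)$ and equal to one near
$h$. Choose $K$ on which $DF(h)$ is invertible. For small $\delta$, the map
$k\mapsto F(h+k)$ is a diffeomorphism of $K_\delta$ onto its image. By Brouwer's
degree, every continuous map uniformly close to it has $b$ in the interior of
its image. So for small $\delta$ and $\ve$, Lemma \ref{lem.cover} applies with a
fixed neighborhood of $h$ as $\Gamma_\ve$. With $L=2\|h\|+1$, Schilder's LDP gives
\[
\varliminf_{\ve\searrow0}\ve^2\log\tn(C_j(h))
\ge-\tfrac12\|h\|^2-\delta L-\delta^2/2 .
\]
Let $\delta\searrow0$ and discard $\mathsf K_{L'}^c$.
\end{proof}

\section{Density of regular controls}\label{sec.reg}

We modify a control on a short initial interval. Inserting a path followed by
its reversal is a classical device when there is no drift; compare
\cite[Section 3]{In16}. For $W^{1,p}$-controls with drift, openness of the
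endpoint map below a critical exponent was proved in \cite{BoL}. To reach the
exponent in (B), we match the time integral of the control as well as its
signature. This cancels the first interaction between the control and the drift.

\begin{proposition}\label{prop.dense}
Under {\rm(A)} or {\rm(B)}, regular controls are dense in $\cK_b$ for every $b$.
\end{proposition}

\begin{proof}
Let $\mathfrak g$ be the free nilpotent Lie algebra of step $r$ over $\R^d$, with
dilations $\Delta_\lambda$. Let $\pi$ be the linear map that sends each bracket
of length at most $r$ to the same bracket of $V_1,\dots,V_d$. For a path $x$ on
$[0,1]$ of finite $q$-variation, with truncated signature $S_r(x)$, put
\[
\Sigma(x)=\Big(\log S_r(x)_{0,1},\ \int_0^1x_u\,du\Big)\in\mathfrak g\times\R^d.
\]
Let $\mathcal D$ be the space of paths $\phi$ with $\phi_0=0$ and
$\phi'\in C_c^\infty((0,1))$.

\emph{Step 1.} There is $\phi^*\in\mathcal D$ with $\Sigma(\phi^*)=0$ at which
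$\Sigma|_{\mathcal D}$ has surjective derivative. Indeed, by Chow's theorem the
images of the countably many maps
$(t_1,\dots,t_l)\mapsto\exp(t_1e_{i_1})\cdots\exp(t_le_{i_l})$ cover
$\exp\mathfrak g$. By Sard's theorem, one of these maps is a submersion
somewhere. Run the corresponding polygon on $[0,\frac13]$, smoothly
parametrized, and its reversal on $[\frac13,\frac23]$. On $[\frac23,1]$ use
$c\chi(u)$, where $c\in\R^d$, $\chi\in C_c^\infty((\frac23,1))$ and $\int\chi=1$.
This last piece has trivial signature and adds $c$ to the integral. Choose $c$
so that the integral vanishes. Varying the first piece and $c$ gives
surjectivity.

The path $\delta\phi^*$ has the same properties for every $\delta>0$. Fix
$\delta$. The implicit function theorem gives a smooth map
$(g,z)\mapsto\phi(g,z)$ into a finite-dimensional subspace of $\mathcal D$,
defined for $g$ small in $q$-variation and $z\in\mathfrak g$ small, such that
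\begin{equation}\label{match}
\Sigma(g+\phi(g,z))=\Sigma(g)+(z,0),\qquad{\rm TV}(\phi(g,z)')\le C\delta .
\end{equation}
Here $C$ does not depend on $\delta$.

\emph{Step 2.} Let $Y(\lambda,s,x)$ be the value at time one of
$dy=\lambda\sum_jV_j(y)dx^j+sV_0(y)du$, $y_0=a$. Taylor's formula in
$(\lambda,s)$, together with the Chen--Strichartz formula \cite{St} at $s=0$,
gives
\begin{align}
Y(\lambda,s,x)={}&\exp\big(\pi\Delta_\lambda\log S_r(x)_{0,1}\big)(a)
+\exp(sV_0)(a)-a\nonumber\\
&+\lambda s\,\mathcal L\Big(x_1,\int_0^1x_u\,du\Big)
+O\big(\lambda^{r+1}+\lambda|s|(\lambda+|s|)\big).\label{taylor}
\end{align}
Here $\mathcal L$ is linear, because the mixed iterated integrals of order two
are $\int x\,du$ and $\int u\,dx=x_1-\int x\,du$. The error bound is locally
uniform in $x$ and also holds for the derivative in $x$.

\emph{Step 3.} Let $h\in\cK_b$. For small $\tau$ put $\lambda=\tau^H$,
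$s=\tau\beta_0$ and $g_\tau=\tau^{-H}h(\tau\,\cdot)$ on $[0,1]$. The maps
$h\mapsto g_\tau$ are contractions of Cameron--Martin spaces, and $g_\tau\to0$
for smooth $h$. Hence $g_\tau\to0$ for every $h$, also in $q$-variation.

Choose homogeneous $B_1,\dots,B_e\in\mathfrak g$, of degrees $r_j\le r$, such that
the vectors $(\pi B_j)(a)$ form a basis. For $\zeta$ in a small fixed ball of
$\R^e$, set $z=\sum_j\lambda^{r-r_j}\zeta_jB_j$ and
\[
\Theta_\tau(\zeta)=\lambda^{-r}
\big\{Y(\lambda,s,g_\tau+\phi(g_\tau,z))-Y(\lambda,s,g_\tau)\big\}.
\]
We have $\Delta_\lambda z=\lambda^r\sum_j\zeta_jB_j$, and the first level of $z$
is $O(\lambda^{r-1})$. Since $\tau\le\lambda$, \eqref{match} and \eqref{taylor}
give
\[
\Theta_\tau(\zeta)=\sum_j\zeta_j(\pi B_j)(a)
+O\big(\lambda+|\beta_0|\tau^{1-(r-2)H}\big)\quad\text{in }C^1 .
\]
The error tends to zero under (A) or (B). So for small $\tau$, $\Theta_\tau$ has
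a zero at which its derivative is invertible. Let $\phi$ be the corresponding
path, constant after time one, and put $\tilde h=h+\tau^H\phi(\cdot/\tau)$.

The solutions driven by $h$ and $\tilde h$ agree at time $\tau$, and the two
controls have the same increments afterwards. Thus $\tilde h\in\cK_b$. It is
regular, because the flow from time $\tau$ to time $T$ is a diffeomorphism.
Finally, $\|\tilde h-h\|\le C\delta$ by \eqref{tv}.
\end{proof}

The generic statement is a Baire category argument. Related results on value
functions for $L^2$-controls are in \cite{BB}.

\begin{proposition}\label{prop.generic}
Assume {\rm(P)} and $\beta_0\ne0$. Then the interior of $F(\cH)$ is dense in
$F(\cH)$. Moreover, there is a meagre set $\mathcal N\subset\R^e$ such that
regular controls are dense in $\cK_b$ for all $b\notin\mathcal N$.
\end{proposition}

\begin{proof}
We first show that $F(O)$ has interior points for every non-empty open
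$O\subset\cH$. By \eqref{tv}, cutting off a smooth path on $[0,\tau]$ changes it
by $O(\tau^{1-H})$. So $O$ contains a path $h$ that vanishes near time zero. By
(P), the fields $\partial_t+\beta_0V_0$ and $\partial_t+\beta_0V_0+V_j$,
$1\le j\le d$, are bracket generating at $(0,a)$. By Krener's theorem \cite{Kr},
concatenations of $e+1$ of their integral curves, of total duration less than
$\tau$, reach all points of a non-empty open subset of $\R\times\R^e$. The
corresponding polygonal controls $k$, kept constant afterwards, have norm
$O(\tau^{1-H})$. For small $\tau$ we therefore have $h+k\in O$. Take a time slice
of the open set and transport it by the flow driven by $h$. This proves the
claim.

If some such $O$ contained no regular control, we could shrink it so that $DF$
has constant rank less than $e$ and $F(O)$ lies in a proper submanifold. This
contradicts the claim. So the open set $\cH_{\rm reg}$ of regular controls is
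dense. Since $F$ is open on $\cH_{\rm reg}$, the first assertion follows.

Let $\mathcal N$ be the union of the boundaries of the open sets
$F(O\cap\cH_{\rm reg})$, where $O$ runs over a countable base of $\cH$. If
$h\in\cK_b\cap O$, then $b$ lies in the closure of $F(O\cap\cH_{\rm reg})$. If
also $b\notin\mathcal N$, then $b\in F(O\cap\cH_{\rm reg})$.
\end{proof}

\section{Proof of Theorem \ref{thm.sharp}}\label{sec.sharp}

We shall use twice that an LDP, whatever its rate function, implies
\begin{equation}\label{necessary}
\varlimsup_{\ve\searrow0}\ve^2\log\QQ^\ve_{a,b}(\mathsf C)\le
\varliminf_{\ve\searrow0}\ve^2\log\QQ^\ve_{a,b}(O)
\quad\text{for closed }\mathsf C\subset\text{open }O.
\end{equation}

Note that $r\ge4$. Put $\phi_t=3\sin(\pi t/T)$. Choose $f_0\in C_c^\infty(\R)$
with $f_0(x)=x^2$ on $[-1,1]$ and $\int_0^Tf_0(\phi_t)dt=0$. For a small
$\delta>0$ let $f=\delta^2f_0(\cdot/\delta)$ and $g=\tanh^{r-1}$. Take
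\[
V_1=\partial_1,\quad V_2=g(y^1)\partial_2,\quad V_0=(1+f(y^1))\partial_2,
\qquad a=(0,0),\quad b=(0,T).
\]
Then $({\rm S}_r)$ holds everywhere. For $\beta_0=1$ we have $0\in\cK_b$, so
$\mathcal E_b=0$. The control $(\delta\phi,0)$ also lies in $\cK_b$, and it is
regular because $g(\delta\phi)\not\equiv0$. Hence
\begin{equation}\label{sh1}
\varliminf_{\ve\searrow0}\ve^2\log p^\ve(T,a,b)\ge-\tfrac12\delta^2\|\phi\|^2 .
\end{equation}

Let $\beta\equiv1$, $x=\ve w^1$ and $A=\int_0^Tx_t^2dt$. We claim that there are
$c_*>0$, independent of $\delta$, and $\eta=\eta(\delta)>0$ such that
\begin{equation}\label{sh2}
\varlimsup_{\ve\searrow0}\ve^2\log\tn(A\le\eta)\le-c_* .
\end{equation}
Let $Y$ be the second coordinate of $y^\ve_T-b$. By \eqref{up1} for
$\Lambda=(A,Y)$, it suffices to bound $\PP(A\le2\eta,\ |Y|\le\ve^{25})$ by
$C\ee^{-c/\ve^2}$ with $c$ independent of $\delta$.

Fix $\gamma<H$ larger than both $3H/4$ and $1/2-H$. By \eqref{ball} and Borell's
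inequality, outside an event of probability $C\ee^{-c/\ve^2}$ we have
\[
\rho:=\|x\|_\infty\ge\ve^4,\qquad|x_t-x_s|\le|t-s|^H+C\ve|t-s|^\gamma .
\]
For such $x$ and small $\eta$, the bound $A\le2\eta$ forces $\rho\le\delta$ and
$\tau:=\rho^{1/H}\le T$. Since $\ve\le\rho^{1/4}\le\rho^{1-\gamma/H}$, we get
\[
|x_t-x_s|\le C\rho\min\{1,(|t-s|/\tau)^\gamma\},\qquad
A\ge c\rho^2\tau\ge c\ve^{24}.
\]
Given such an $x$, the variable $Y=A+\ve\int g(x)dw^2$ is Gaussian with mean $A$.
Call its variance $\ve^2S$. If $H\ge1/2$, then
\[
S\le C\|g(x)\|_{1/H}^2\le C\rho^{2r-2-4H}A^{2H}.
\]
If $H<1/2$, use the double integral after \eqref{fourier} and the inequality
$|g(x_t)-g(x_s)|\le C\rho^{r-3}(|x_t|+|x_s|)|x_t-x_s|$. They give
\begin{align*}
S&\le C\rho^{2r-4}\int_0^Tx_t^2\Big\{\int_0^\infty
\min\{1,(u/\tau)^{2\gamma}\}u^{2H-2}du+t^{2H-1}+(T-t)^{2H-1}\Big\}dt\\
&\le C\rho^{2r-4}\tau^{2H-1}(A+\rho^2\tau).
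\end{align*}
In both cases $A\ge c\rho^2\tau$ yields $S/A^2\le C\rho^{2(r-2-1/H)}\le C$. The
conditional probability that $|Y|\le\ve^{25}$ is thus at most $\ee^{-c/\ve^2}$ for
small $\ve$. This proves \eqref{sh2}.

Fix $\delta$ with $\frac12\delta^2\|\phi\|^2<c_*$. By \eqref{sh1} and
\eqref{sh2}, $\QQ^\ve_{a,b}(A\le\eta)$ is exponentially small. But the open set
$\{A<\eta\}$ contains a zero of $J$, so (3) fails. By \eqref{up2},
$\tn(A\ge\eta)$ is exponentially small too, so (1) fails.

Finally, for $\beta\equiv1-1/j$ with $j$ large, $\cK_b$ contains a regular control
$(s_j\phi,0)$, where $s_j\to0$. By Proposition \ref{prop.bounds} there are
$\ve_j\searrow0$ such that $\varliminf_j\ve_j^2\log p^{\ve_j}(T,a,b)\ge0$ whenever
$\beta_{\ve_j}=1-1/j$. Choose a continuous $\beta$ with these values and with
$\beta_{\ve_j'}=1$ at points $\ve_j'\in(\ve_{j+1},\ve_j)$. By \eqref{up2},
$\QQ^{\ve_j}_{a,b}(A>\eta/2)$ is exponentially small, whereas
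$\QQ^{\ve'_j}_{a,b}(A\ge\eta)\to1$. This violates \eqref{necessary}. \qed

\section{Targets that are cheaper for the noise than for any control}
\label{sec.gap}

From now on $H\neq1/2$. This section proves the following result.

\begin{proposition}\label{prop.gap}
There are integers $E,M\ge1$ and a rough differential equation with drift,
started at $0$, with the following properties. Its coefficients are
$C^\infty_{\rm b}$ functions of time and state and vanish for $t\ge1$. If
$\Xi(X)$ denotes its value at time one and
$\cR=\{\Xi(h)\mid\frac12\|h\|^2\le E\}$, then
\[
\varlimsup_{\ve\searrow0}\ve^2\log
\PP\big(\dist(\Xi(\ve W),\cR)\ge\ve^M\big)\ge-(E-1).
\]
\end{proposition}

With a fixed distance in place of $\ve^M$, Schilder's LDP would bound the left
side by $-E$.

We work on a long interval $[0,N]$ and rescale at the end. Multiplying $w$ by a
constant, we may assume $c_H=1$. Fix $[0,1]$-valued functions
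$\psi\in C_c^\infty((\frac14,\frac34))$, not identically zero, and
$\omega\in C_c^\infty((0,1))$, equal to one on $[\frac14,\frac34]$. Parameters
$A$, $k$ (large) and $\delta$ (small) will be chosen in this order, before $N$.
Put $\mu^2=Ak^{4H-1}$.

For a real path $u$ and complex paths $v,z$ on $[0,N]$, define
\[
f_t=\psi(t/N)u_t,\qquad q_t=1+\int_0^t(ik+z_s)\,ds,
\]
\[
U(u,v,z)=\mu\,{\rm Re}\int_0^N\bar q_tf_t\,dv_t-\tfrac12Ak^{2H}\|f\|_2^2 .
\]
With $\omega_N=\omega(\cdot/N)$, define also
\begin{gather*}
B_1(u)=\frac1N\int\omega_Nu^4dt,\qquad B_2(v)=\frac1{4N}\int\omega_N|v|^2dt,\\
B_3(z)=\frac1{\delta^4N}\int\omega_N\big\{|q'-ikq|^4+(|q|^2-1)^4\big\}dt .
\end{gather*}
A bound on $B_3$ makes $q$ rotate roughly like $\ee^{ikt}$. The functional $U$
then rewards the part of $u$ at frequencies of order $k$. FBM has such a part at
no cost, while a Cameron--Martin path must pay for it.

\subsection{An upper bound for Cameron--Martin paths}

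By scaling from $N=1$, every Cameron--Martin path $u$ satisfies
\begin{equation}\label{sob}
\int|\xi|^{1+2H}|\hat f|^2d\xi\le C\|u\|^2,
\end{equation}
with $C$ independent of $N$.

\begin{lemma}\label{lem.cm}
Fix $A>0$. Let $k$ be large, then $\delta$ small, then $N$ large. All
Cameron--Martin paths with $B_1(u),B_2(v),B_3(z)<2$ satisfy
\[
U(u,v,z)\le\tfrac12\|u\|^2+\tfrac12\|v\|^2+5N .
\]
\end{lemma}

\begin{proof}
By continuity we may assume that the paths are smooth. Let $I=[N/4,3N/4]$. Take
a real even Schwartz function $\chi$ with $\chi(0)=1$ and $\hat\chi$ supported in
$[-1,1]$. For large $N$, both parts of $qf=(1-\chi(D))(qf)+\chi(D)(qf)$ are
supported in $I$. Estimate the integral of the first part against $dv$ by
\eqref{fourier}, and integrate the second by parts. Since $\int_I|v|^2\le8N$, we
obtain
\begin{equation}\label{cm1}
\mu\,{\rm Re}\int\bar qf\,dv\le
\frac{\mu^2}2\la m(D)(qf),qf\ra+\frac12\|v\|^2+4N,
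\end{equation}
where $m(\xi)=|\xi|^{1-2H}(1-\chi(\xi))^2+\xi^2\chi(\xi)^2$.

Write $q=\ee^{ikt}p$ and $m_k=m(k+\cdot)$. Then
\[
\la m(D)(qf),qf\ra=\la m_k(D)f,f\ra+\la m_k(D)f,(|p|^2-1)f\ra
+\la[m_k(D),p]f,pf\ra .
\]
By hypothesis $\|f\|_4\le(2N)^{1/4}$, and the $L^4(I)$-norms of $p'$ and
$|p|^2-1$ are at most $\delta(2N)^{1/4}$. By \eqref{sob} and $2(1-2H)\le1+2H$, we
have $\|m_k(D)f\|_2^2\le C_k(N+\|u\|^2)$.

Since $H>1/4$, both $m'$ and $m''$ lie in $L^2$. Therefore, if $\mathsf k$ is the
convolution kernel of $m_k(D)$, the function $s\,\mathsf k(s)$ is integrable. The
identity
\[
[m_k(D),p]f(t)=-\int s\,\mathsf k(s)\Big(\int_0^1p'(t-\theta s)\,d\theta\Big)
f(t-s)\,ds
\]
gives $\|[m_k(D),p]f\|_{L^2(I)}\le C\|p'\|_{L^4(I)}\|f\|_4$. Altogether,
\begin{equation}\label{cm2}
\la m(D)(qf),qf\ra\le\la m_k(D)f,f\ra+C_k\delta(N+\|u\|^2).
\end{equation}

As $f$ is real, $|\hat f|^2$ is even, and we may symmetrize $m_k$. We claim that
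\begin{equation}\label{cm3}
k^{4H-1}\Big\{\frac{m(k+\xi)+m(k-\xi)}2-k^{1-2H}\Big\}
\le C(k^{-1}+k^{2H-2})(1+|\xi|^{1+2H}).
\end{equation}
For $|\xi|\le k/2$, Taylor's formula bounds the braces by
$Ck^{-1-2H}(1+\xi^2)$. Here $\xi^2\le1+|\xi|^{1+2H}$ if $H>1/2$, and
$\xi^2\le k^{1-2H}|\xi|^{1+2H}$ if $H<1/2$. For $|\xi|\ge k/2$, the braces are at
most $C|\xi|^{(1-2H)_+}$. In each case \eqref{cm3} follows.

Combining \eqref{sob}--\eqref{cm3} gives
\[
U\le\tfrac12\|v\|^2+4N+A\{C(k^{-1}+k^{2H-2})+C_k\delta\}(N+\|u\|^2).
\]
Choose $k$ and then $\delta$ so that the coefficient of $N+\|u\|^2$ is at most
$1/2$.
\end{proof}

\subsection{A lower bound for fractional Brownian motion}

Now let $u$ be a real FBM and $v,z$ planar FBMs, all independent. By
\eqref{ball} there is $C_0$ such that, for $N\ge1$, each of the events
$\{\|u\|_\infty\le1\}$ and $\{\|v\|_\infty\le1\}$ has probability at least
$\ee^{-C_0N}$.

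The assumption $H\ne1/2$ enters only through the identity
\begin{equation}\label{key}
\int_\R\Big(\frac{|1+\xi|^{1-2H}+|1-\xi|^{1-2H}}2-1\Big)\frac{d\xi}{|\xi|^{1+2H}}
=\int_{-1}^1\frac{(|x|^{1-2H}-1)(1-|x|^{4H-2})}{(1-x)^{1+2H}}\,dx>0 .
\end{equation}
Both integrals converge absolutely for $1/4<H<1$. The left side is the principal
value of $\int(|x|^{1-2H}-1)|x-1|^{-1-2H}dx$. Substituting $1/x$ for $x$ on
$\{|x|>1\}$ gives the right side. (If $|x-1|<\eta$ is excluded, the mismatch of
the two cutoffs contributes $O(\eta^{2-2H})$.) With $Y=|x|^{1-2H}$, the numerator
on the right is $(Y-1)^2(Y+1)/Y^2$, which is positive almost everywhere.

By dominated convergence we can fix a $[0,1]$-valued
$\varrho\in C_c^\infty(\R\setminus\{0\})$, equal to one on $[\frac12,\frac32]$,
such that
\[
n(\xi)=|\xi|^{1-2H}\varrho(\xi),\qquad
\sigma(\xi)=\tfrac12\{n(1+\xi)+n(1-\xi)\}-1
\]
satisfy $\int\sigma(\xi)|\xi|^{-1-2H}d\xi>0$. Put
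$Q(u)=\int\sigma(\xi/k)|\hat f(\xi)|^2d\xi$.

\begin{lemma}\label{lem.source}
There is $c_1>0$ such that, for $k$ large and then $N$ large, the event
$\mathcal A=\{\|u\|_\infty\le1,\ Q(u)\ge c_1k^{-2H}N\}$ has probability at least
$\frac12\ee^{-C_0N}$.
\end{lemma}

\begin{proof}
There is $\tilde\sigma\le\sigma$ such that $\tilde\sigma(\xi)|\xi|^{-1-2H}$ is
bounded and integrable, with positive integral. For $H<1/2$ take
$\tilde\sigma=\sigma$. For $H>1/2$ we have $\sigma\ge0$ near zero by convexity,
and we replace $\sigma$ by zero in a small neighborhood of zero. Define $Q_\pm$
like $Q$, using the positive and negative parts $\tilde\sigma_\pm$. Then
$Q\ge Q_+-Q_-$.

By \eqref{fourier} and scaling, $\EE|\hat f(\xi)|^2=N^{2+2H}\Pi(N\xi)$, where
\[
\Pi(\xi)=\frac1{2\pi}\int|\hat\psi(\xi+\eta)-\hat\psi(\xi)|^2|\eta|^{-1-2H}d\eta .
\]
Splitting the integral at $|\eta|=|\xi|/2$ shows that $|\xi|^{1+2H}\Pi(\xi)$ is
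bounded and tends to $\|\psi\|_2^2/2\pi$ at infinity. By dominated convergence,
\[
\lim_{N\to\infty}\frac{\EE Q_\pm}N=c_\pm k^{-2H},\qquad
c_\pm=\frac{\|\psi\|_2^2}{2\pi}\int\frac{\tilde\sigma_\pm(\xi)}{|\xi|^{1+2H}}d\xi,
\qquad c_+>c_- .
\]
By \eqref{sob}, the seminorms $Q_\pm^{1/2}$ are $Ck^{-H-1/2}$-Lipschitz in
Cameron--Martin directions. With $c_1=(c_+-c_-)/2$, Gaussian concentration gives
$\PP(Q<c_1k^{-2H}N)\le4\ee^{-ckN}$ for large $N$, where $c$ does not depend on
$k$. Take $k$ with $ck>C_0$.
\end{proof}

\begin{lemma}\label{lem.noise}
Let $A=(4C_0+16)/c_1$. For $k$ large and then $\delta$ small, there is $L\in\N$
with the following property. For large $N$ and almost every $z$ with
$\sup_t|q_t-\ee^{ikt}|\le\delta$,
\[
\EE\big[\ee^{U\wedge LN};\ B_1(u)\le1,\ B_2(v)\le1\ \big|\ z\big]\ge\ee^{6N}.
\]
\end{lemma}

\begin{proof}
Fix $u\in\mathcal A$ and put $f^\circ=\ee^{ikt}f$. Let $\tilde g$ be the function
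with Fourier transform $\mu k^{1-2H}n(\xi/k)\widehat{f^\circ}(\xi)/(i\xi)$, and let
$g=\tilde g-\tilde g(0)$. Put
\[
R=\mu\,{\rm Re}\int\overline{f^\circ}\,dg
=Ak^{2H}\int n(\xi/k)|\widehat{f^\circ}|^2d\xi=Ak^{2H}\big(Q(u)+\|f\|_2^2\big).
\]
Since $\varrho^2\le\varrho$, \eqref{fourier} gives $\|g\|^2\le R\le C_kN$.
Plancherel's formula gives $\|\tilde g\|_2^2\le CAN/k$ and $\|g'\|_2^2\le C_kN$.
Moreover, $\tilde g$ is the convolution of $f^\circ$ with a Schwartz function, and
$f^\circ$ is bounded by one and vanishes on $(-\infty,N/4]$. So $\tilde g(0)\to0$
uniformly in $u$ as $N\to\infty$. For large $k$ and $N$ we therefore have
$\int_0^N|g|^2\le N$, and hence $B_2(g+v)\le1$ whenever $\|v\|_\infty\le1$. For
small $\delta$,
\begin{equation}\label{gain}
U(u,g,z)\ge\tfrac12R+\tfrac12Ak^{2H}Q(u)-C_k\delta N
\ge\tfrac12\|g\|^2+(2C_0+7)N .
\end{equation}

Polygonal approximation shows that, almost surely,
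$U(u,g+v,z)=U(u,g,z)+l(v)$ with $l$ odd in $v$. Let $\la g,v\ra$ be the
Paley--Wiener integral. If $L'$ is large, depending on $k$, the symmetric event
$\{\|v\|_\infty\le1,\ |\la g,v\ra|\le L'N\}$ has probability at least
$\frac12\ee^{-C_0N}$. The part of it on which $l(v)\ge\la g,v\ra$ has probability
at least $\frac14\ee^{-C_0N}$. On that part, for large $L$, \eqref{gain} gives
\[
U(u,g+v,z)\wedge LN\ge\tfrac12\|g\|^2+\la g,v\ra+(2C_0+7)N .
\]
By the Cameron--Martin theorem,
$\EE[\ee^{U\wedge LN};B_2\le1\mid u,z]\ge\frac14\ee^{(C_0+7)N}$. Integrating over
$u\in\mathcal A$ gives the lower bound $\frac18\ee^{7N}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop.gap}}

Fix $A,k,\delta,L$ for which Lemmas \ref{lem.cm} and \ref{lem.noise} both hold.
We first check that, for some $C_1$,
\begin{equation}\label{clock}
\PP\Big(\sup_t|q_t-\ee^{ikt}|\le\delta,\ B_3(z)\le1\Big)\ge\ee^{-C_1N}.
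\end{equation}
The path $z^*_t=ik(\ee^{ikt}-1)$ gives $q_t=\ee^{ikt}$, and $\|z^*\|^2\le CN$ by
\eqref{fourier}. By the Cameron--Martin theorem and symmetry, it suffices to
show, for each $\eta\in(0,1)$, that the event
$\{\|z\|_\infty\le\eta,\ \|\int_0^\cdot z\|_\infty\le\eta\}$ has probability at
least $\ee^{-CN}$. The $1$-Lipschitz paths on $[0,N]$ starting at zero are covered
by $\ee^{CN}$ uniform balls of radius $\eta$. By \eqref{ball}, for one of the
centers $Z$, the event
$\{\|z\|_\infty\le\eta,\ \|\int_0^\cdot z-Z\|_\infty\le\eta\}$ has probability at
least $\ee^{-CN}$. Anderson's inequality for the Gaussian pair
$(z,\int_0^\cdot z)$ allows us to replace $Z$ by zero. This proves \eqref{clock}.

Take $\nu\ge C_1+4$ independent copies $(u_j,v_j)$ of $(u,v)$, all sharing the
same $z$. Put ${\bf U}=\sum_{j\le\nu}(U(u_j,v_j,z)-5N)$. Let $\mathcal G$ be the
event that $B_3(z)$ and all $B_1(u_j)$, $B_2(v_j)$ are at most one. By Lemma
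\ref{lem.noise}, \eqref{clock} and conditional independence given $z$,
\[
\ee^{4N}\le\EE\big[\ee^{{\bf U}\wedge\nu LN};\mathcal G\big]
\le\ee^{2N}+\sum_{E=1}^{\nu L}\ee^{(E+2)N}\,
\PP\big({\bf U}\ge(E+1)N,\ \mathcal G\big).
\]
So there is an integer $E\ge1$ such that, for infinitely many $N$,
\begin{equation}\label{event}
\PP\big({\bf U}\ge(E+1)N,\ \mathcal G\big)\ge\ee^{-(E-1)N}.
\end{equation}
Let ${\bf Y}$ be the vector formed by ${\bf U}/N$ and all the $B$'s. By Lemma
\ref{lem.cm}, a Cameron--Martin path with $\frac12\|h\|^2\le EN$ has either
${\bf U}\le EN$ or some $B\ge2$. On the event in \eqref{event}, ${\bf Y}$ is thus
at distance at least one from its value at every such path.

Put $\ve=N^{-1/2}$, and write paths on $[0,N]$ as $N^{H+1/2}x(\cdot/N)$ with $x$
on $[0,1]$. FBM corresponds to $x=\ve w$, and energy $EN$ corresponds to energy
$E$. Each component of ${\bf Y}$ is a linear combination, with coefficients
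$O(N^C)$, of finitely many integrals
\[
\int_0^1\chi(t)\,P\Big(t,x_t,\int_0^tx_s\,ds\Big)\,dx^i_t,\qquad x^0_t=t,
\]
where $\chi\in\{\psi,\psi^2,\omega\}$ and $P$ is a monomial. These integrals do
not depend on $N$.

Take as state variables these integrals, together with $x$ and $\int x\,ds$. We
switch off the last two smoothly between the end of ${\rm supp}\,\omega$ and time
one. Choose $R$ so large that controls of energy at most $E$ are bounded by $R$
and $\PP(\ve\|w\|_\infty>R)\le\ee^{-E/\ve^2}$ for small $\ve$. Cut off the
coefficients so that they are $C^\infty_{\rm b}$ and the solution is unchanged when
$\|x\|_\infty\le R$. On the event in \eqref{event}, minus this exceptional event,
we have $\dist(\Xi(\ve W),\cR)\ge cN^{-C}$. This proves the proposition. \qed

\section{Proof of Theorem \ref{thm.none}}\label{sec.none}

We build an equation that can reach $b$ in two ways. One costs about $E-\frac12$
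and is available for every $\ve$. The other costs about $E-1$ and is available
along a sparse sequence of values of $\ve$. By self-similarity we may take $T=3$.

\subsection{The equation}

Add two coordinates to the equation of Proposition \ref{prop.gap}. The first is
the time $\theta$. The second is $\zeta_t=\int_0^t\omega_1(\theta_s)\,dx'_s$, where
$x'$ is a new noise component and $\omega_1\in C_c^\infty((0,1))$ is normalized so
that $\int\omega_1dw^1$ has variance one. We obtain an autonomous equation
$dZ=A_0(Z)dt+\sum_iA_i(Z)dx^i$ for $Z_t=(\theta_t,\zeta_t,\Xi_t)\in\R^n$. For
$\theta\ge1$ only $\theta$ moves. The letters $\zeta,\Xi$ without a subscript
denote the values at time one of this equation, as functions of the driver.
Under $\PP$ they are independent, and $\zeta(\ve W)$ has law $N(0,\ve^2)$.

Put $\zeta_*=\sqrt{2E-1}\ge1$. Let $G_0\ge0$ be a $C^\infty_{\rm b}$-function with
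$\{G_0>0\}=(\zeta_*,\infty)$. Let $\chi\in C_c^\infty((1,4))$ be $[0,1]$-valued and
equal to one on $[2,3]$. Let $\varsigma$ be smooth and non-decreasing, constant on
$(-\infty,-2]$, with $\varsigma(s)=s$ for $s\ge-1$. For points $\xi_j$ and
decreasing radii $r_j\le1$, to be chosen last, set
\[
G(\zeta,\Xi)=G_0(\zeta)+\sum_{j\ge2}\ee^{-j^2}\chi(4^j\zeta)\,
\varsigma\big(r_j^2-|\Xi-\xi_j|^2\big).
\]
The summands have disjoint supports. All such functions $G$ lie in one bounded
subset of $C^\infty_{\rm b}$.

Take $\omega_2\in C_c^\infty((1,2))$ with integral one. Let $\omega_3$ be smooth,
zero on $(-\infty,2]$ and one on $[\frac94,\infty)$. Put $m=2M+2$. With further
independent noise components $\hat x,\check x\in\R^n$ and $\check x^0,z\in\R$,
and constants $\lambda,\iota>0$, our equation for $(Z,Y,z)\in\R^{n+2}$ is
\begin{equation}\label{system}
\begin{aligned}
dZ_t&=A_0(Z_t)\,dt+\sum_iA_i(Z_t)\,dx^i_t+\lambda\,\omega_3(\theta_t)\,d\hat x_t
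+\iota\tanh^{2m+8}(z_t)\,d\check x_t,\\
dY_t&=\big\{\omega_2(\theta_t)G(\zeta_t,\Xi_t)-\tanh^{2m}(z_t)\big\}\,dt
+\iota\tanh^{2m+8}(z_t)\,d\check x^0_t .
\end{aligned}
\end{equation}
The whole driver $(x,\hat x,\check x,\check x^0,z)$ is $\ve w$. We take $e=n+2$,
$a=0$ and $b=(3,0,\dots,0)$. The noise fields include $\partial_z$, and also
$\iota\tanh^{2m+8}(z)\partial_i$ for every other coordinate $i$. So
$({\rm S}_{2m+9})$ holds everywhere. The function $G$ appears only in the drift.

Put $D=\int_0^3\tanh^{2m}(z_t)dt$, and abbreviate $G=G(\zeta,\Xi)$. For $\iota=0$
we would have $\theta_t=t$ on $[0,2]$ and $\theta_t\ge2$ afterwards, hence
$Y_3=G-D$. Given $\lambda$ and a bounded set $\mathcal B\subset\Omega$, we can
choose $\iota>0$, independently of $(\xi_j,r_j)$, such that
\begin{equation}\label{perturb}
\begin{gathered}
\text{on $\mathcal B$, the solution of \eqref{system} is uniformly within}\\
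\text{$D/100\le0.03$ of the solution for $\iota=0$.}
\end{gathered}
\end{equation}
Indeed, let $\rho=\|z\|_\infty$, which is bounded on $\mathcal B$. Cutting off the
fields that contain $\iota$ outside $\{|z|\le\rho\}$ does not change the solution,
and gives them $C^4_{\rm b}$-norm at most $C\iota\rho^{2m+4}$. On the other hand,
the H\"older bound on $z$ gives $D\ge c\rho^{2m+1/\alpha}\ge c\rho^{2m+4}$.

\subsection{A lower bound for the density}

\begin{lemma}\label{lem.steer}
One can choose $\lambda$, a bounded set $\mathcal B\supset\mathsf K_{E+1}$, a
constant $\iota$ satisfying \eqref{perturb}, and $g_0>0$, all independent of
$(\xi_j,r_j)$, such that for small $\ve$
\[
p^\ve(3,a,b)\ge c\,\ee^{-1/(16\ve^2)}
\Big\{\tfrac12\PP\big(\ve^{m-1}\le G\le g_0\big)-\ee^{-(E+1)/\ve^2}\Big\}.
\]
\end{lemma}

\begin{proof}
Choose $R,L$ such that
$\PP(\hn{\ve W}>R)+2^{e/2}\ee^{-L^2/(4\ve^2)}\le\ee^{-(E+1)/\ve^2}$ for small $\ve$.
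Choose $\delta$ with $\delta L+\delta^2/2\le\frac1{16}$. Let $R'$ bound
$|(\zeta,\Xi)|$ on $\{\hn X\le R\}$.

Let $\varkappa$ be smooth and non-decreasing, zero on $[0,\frac{11}4]$, with
$\varkappa(3)=1$. Let $K$ be the $e$-dimensional space of translations that add
$\vartheta\varkappa(t)$ to $\hat x$, where $\vartheta\in\R^n$, and add
$s_1t/3+s_2\sin(\pi t/3)$ to $z$. They do not change $\zeta$ or $\Xi$. For large
$\lambda$ and small $s_*>0$, the box
\[
|\lambda\vartheta^1|\le\tfrac14,\qquad|\lambda\vartheta^i|\le R'+1\ \ (i\ge2),
\qquad|s_1|\le2\sqrt\ve,\qquad0\le s_2\le s_*
\]
lies in $K_\delta$ for all small $\ve$. Let $\mathcal B$ contain $\mathsf K_{E+1}$
and all $\cT_kX$ with $\hn X\le R$ and $k\in K_\delta$. Choose $\iota$ as in
\eqref{perturb}, and put $g_0=\frac12\int_0^3\tanh^{2m}(s_*\sin(\pi t/3))dt$.

Let $\Gamma_\ve$ be the set on which $\hn X\le R$, $\ve^{m-1}\le G\le g_0$, and the
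rough path over $(\hat x,z)$ has norm at most $\sqrt\ve/3$. The last condition is
independent of $G$ and has probability tending to one.

Translate $X\in\Gamma_\ve$ by an element of the box. For $\iota=0$ we would have
$Z_3=(3,\zeta,\Xi)+\lambda\vartheta+o(1)$, uniformly as $\ve\searrow0$. By
\eqref{perturb}, the $i$th coordinate of $Z_3-(3,0,\dots,0)$ has opposite strict
signs on the two faces of the box in the direction $\vartheta^i$. The same is true
of $z_3$ in the direction $s_1$. Finally, $|Y_3-(G-D)|\le D/100$. On the face
$s_2=0$ we have $D=O(\ve^m)$, so $Y_3>0$. On the face $s_2=s_*$ we have
$D=2g_0+o(1)$, so $Y_3<0$. By the Poincar\'e--Miranda theorem, the image of the box
contains a neighborhood of $b$. Apply Lemma \ref{lem.cover} with $\varphi=1$.
\end{proof}

If $\zeta$ lies in a short closed interval just to the right of $\zeta_*$, then
$\ve^{m-1}\le G\le g_0$ for small $\ve$. So, whatever $(\xi_j,r_j)$ are,
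\begin{equation}\label{n1}
\varliminf_{\ve\searrow0}\ve^2\log p^\ve(3,a,b)
\ge-\tfrac12\zeta_*^2-\tfrac1{16}=-E+\tfrac7{16}.
\end{equation}

\subsection{Choice of the targets and conclusion}

The measure $\tn$ is concentrated on $\{Y_3=0\}$. By \eqref{perturb},
\begin{equation}\label{n2}
G\ge D/2\qquad\tn\text{-almost everywhere on }\mathcal B .
\end{equation}
For fixed $\ve$, \eqref{ball} and the moments of the H\"older norm of $z$ give
$\PP(D\le\eta)=O(\eta^p)$ for every $p$. Hence \eqref{up1} yields
\begin{equation}\label{n3}
\lim_{\eta\searrow0}\tn(D\le\eta)=0,\qquad\text{uniformly in }(\xi_j,r_j).
\end{equation}
In particular $G>0$ almost everywhere on $\mathcal B$. Since $G=0$ for
$\frac14\le\zeta\le\zeta_*$, Lemma \ref{lem.up} gives
\begin{equation}\label{n4}
\varlimsup_{\ve\searrow0}\ve^2\log\tn(\zeta\ge\tfrac14)\le-E+\tfrac12 .
\end{equation}

We now choose $\ve_2>\ve_2'>\ve_3>\ve'_3>\cdots$, tending to zero, and the targets
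by induction. We always take $r_j=\ve_j^M/2$.

\emph{Choice of $\ve_j$ and $\xi_j$.} Outside an event of probability
$\ee^{-(E+1)/\ve^2}$ we have $|\Xi|\le R'$. The points of this ball at distance at
least $\ve^M$ from $\cR$ can be covered by polynomially many balls of radius
$\ve^M/4$ centered at such points. The event $\{4^j\zeta\in[2,3]\}$ has exponential
cost $2\cdot16^{-j}<1/j$. By Proposition \ref{prop.gap}, there are therefore
arbitrarily small $\ve_j$, and points $\xi_j$ with $\dist(\xi_j,\cR)\ge2r_j$, such
that at $\ve=\ve_j$
\[
\PP\big(|\Xi-\xi_j|\le r_j/2,\ 4^j\zeta\in[2,3]\big)\ge\ee^{-(E-1+1/j)/\ve_j^2}.
\]
On this event $\frac34\ee^{-j^2}r_j^2\le G\le r_j^2$. We take $\ve_j$ so small that
this implies $\ve_j^{m-1}\le G\le g_0$. Lemma \ref{lem.steer} will then give
\begin{equation}\label{n5}
\varliminf_{j\to\infty}\ve_j^2\log p^{\ve_j}(3,a,b)\ge-E+\tfrac{15}{16}.
\end{equation}

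\emph{Choice of $\ve_j'$.} The union $S_j$ of the closed balls
$\bar B(\xi_i,r_i)$, $i\le j$, is disjoint from $\cR$. By Lemma \ref{lem.up} and its
uniformity in the drift, we can choose $\ve_j'<\ve_j$ such that
\[
\tn(\mathcal B^c)+\tn(\Xi\in S_j)\le\ee^{-(E-1/8)/\ve^2}\qquad\text{at }\ve=\ve_j',
\]
whatever the later targets are. By \eqref{n3}, we may then require $\ve_{j+1}$ to be
so small that $\tn(D\le2r_{j+1}^2)\le\ee^{-E/\ve^2}$ at $\ve=\ve'_j$. This completes
the induction and defines the equation.

If $\zeta<\zeta_*$ and $\Xi\notin S_j$, then $G\le r_{j+1}^2$. So \eqref{n2} gives
\begin{equation}\label{n6}
\tn(\zeta<\zeta_*)\le2\,\ee^{-(E-1/8)/\ve^2}\qquad\text{at }\ve=\ve'_j .
\end{equation}
By \eqref{n4} and \eqref{n6}, the upper limit of $\ve^2\log p^\ve(3,a,b)$ along
$(\ve_j')$ is at most $-E+\frac12$. Together with \eqref{n1} and \eqref{n5}, this
proves the assertion about the density.

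Finally, let $\zeta_1$ be the $\zeta$-coordinate of the bridge at time one. On
$\mathcal B$ it is within $0.03$ of $\zeta$. By \eqref{n4} and \eqref{n5} for the
first statement below, and by \eqref{n1} and \eqref{n6} for the second,
\[
\varlimsup_{j\to\infty}\ve_j^2\log\QQ^{\ve_j}_{a,b}\big(\zeta_1>\tfrac12\big)
\le-\tfrac7{16},\qquad
\lim_{j\to\infty}\QQ^{\ve'_j}_{a,b}\big(\zeta_1\ge\tfrac34\big)=1 .
\]
This rules out weak convergence and violates \eqref{necessary}. Theorem
\ref{thm.none} is proved. \qed

\end{document}
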